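\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\ga{\gamma}
\def\si{\sigma}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\II{\mathbb I}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stable matchings in the plane]{On geometrically constrained matchings, stable under random preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $n$ men and $n$ women with uniformly random preferences, and each has about $d$ admissible partners. When pairs are admissible independently, a complete stable matching is known to appear at $d=\log^2n$. Well below that value a fraction $e^{-(1+o(1))\sqrt d}$ is unmatched, and the average ranks are about $\sqrt d$. We scatter the agents over a two-dimensional torus and admit the pairs within distance $r$. All three laws change: (a) the threshold for a complete stable matching is $d\asymp\sqrt n/\log n$, and the limiting probability is the distribution function of the oscillation of a Gaussian field; (b) for every $d\to\infty$ below the threshold, the unmatched fraction is asymptotic to $\mathrm{const}/(d\log d)$; (c) in that range both sides have average rank $d^{1-o(1)}$ in every stable matching. The logarithms of the ranks converge to the solution of a two-obstacle problem driven by white noise. We also allow an additional independent admissibility test, and obtain one formula that joins the two thresholds.
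\end{abstract}
\subjclass[2020]{60C05; 60D05, 60H15, 91B68}
\maketitle

\section{Introduction and results}
In the stable marriage problem each of $n$ men and $n$ women ranks the members of the other group. A matching is stable if no man and woman would both gain by leaving their partners for each other. Gale and Shapley \cite{GS} proved by a proposal algorithm that such a matching exists, and McVitie and Wilson \cite{MW} gave the algorithm its sequential form. For independent, uniformly random preferences, Wilson \cite{Wil} and Knuth \cite{Knu} found that it makes about $n\log n$ proposals. Pittel \cite{Pit92} proved a law of hyperbola: with high probability (whp), in every stable matching the average ranks of the two sides have product close to $n$. Ashlagi, Kanoria and Leshno \cite{AKL} discovered that a single extra agent pushes all stable matchings to one end of this hyperbola.

Suppose now that only some pairs are admissible. Only those pairs can be matched or can block, and any admissible partner is preferred to none. A stable matching may then be partial. We use the following classical facts, see \cite{GI}. In whatever order the men propose, the outcome is the stable matching that is best for all men and worst for all women. The same agents are unmatched in all stable matchings. Deleting an agent changes the status, matched or unmatched, of at most one other agent; to see this, let the deleted agent propose last.

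Pittel \cite{Pit24} asked how many admissible pairs are needed for a \emph{complete} stable matching. For independent admissibility tests he located the critical mean list length $d$ between $\log^2n$ and $\frac94\log^2n$. Kanoria, Min and Qian \cite{KMQ} had found the order $\log^2n$ for lists of fixed length, and Potukuchi and Singh \cite{PS} proved that the sharp constant is $1$. It is also shown in \cite{KMQ} that for $1\ll d\ll\log^2n$ the unmatched fraction is $e^{-(1+o(1))\sqrt d}$, and both sides have average rank asymptotic to $\sqrt d$. Thus very short lists suffice, and they treat the two sides evenly.

In these models every man is equally likely to meet every woman. Perhaps the most common admissibility test is of another kind: the two agents must live near each other. We show that it leads to quite different answers.

Place the agents independently and uniformly on the torus $\mathbb R^2/\mathbb Z^2$. A pair at distance at most $r$ is admissible with probability $p$, independently of other pairs, and the remaining pairs are inadmissible. Preferences are uniformly random and independent of everything else. Throughout, $r\le1/10$ and $p\le 1$ may depend on $n$, and
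\[
\la:=nr^2,\qquad d:=\pi p\la\to\infty .
\]
Let $U_n$ be the number of unmatched men. Let $\mathcal G=(-\Delta)^{-1}W$, where $W$ is white noise on the torus with its mean removed. This is the continuous centered Gaussian field with covariance $\sum_{k\in\mathbb Z^2\setminus0}(2\pi|k|)^{-4}\cos(2\pi k\cdot(z-z'))$. Write $\osc=\max-\min$. Our main result, Theorem \ref{thm1}, is that for $d/\log^2n$ bounded away from $1$,
\begin{equation}\label{main}
\PP(U_n=0)=\PP\Bigl(\osc\mathcal G<r^2\sqrt{\tfrac n{32}}\,\log\tfrac d{\log^2n}\Bigr)+o(1).
\end{equation}
For $r\gg n^{-1/4}$ this gives a sharp threshold at $d=\log^2n$. For the purely geometric constraint, $p=1$, we obtain the following picture.
\begin{itemize}
\item If $d\sim b\sqrt n/\log n$, then $\PP(U_n=0)\to\PP\bigl(\osc\mathcal G<b/(8\sqrt2\,\pi)\bigr)$.
\item If $1\ll d\ll\sqrt n/\log n$, then $U_n/n\sim8\pi\vartheta/(d\log d)$ in probability, for an absolute constant $\vartheta\in(0,\infty)$ (Theorem \ref{thm2}).
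\item In the same range, whp both sides have average rank $d^{1-o(1)}$ in every stable matching (Theorem \ref{thm3}).
\end{itemize}
For comparison, by Leighton and Shor \cite{LS} the same graph has a perfect matching once $d$ is a large multiple of $\log^{3/2}n$. With independent tests, stability raises the threshold by a factor $\log n$. In the plane it raises it by a factor $n^{1/2-o(1)}$.

Here is the mechanism. Let $e^{\phi(z)}$ be the typical number of proposals received by a woman at $z$. View each couple as a unit of current flowing from the husband to the wife. We prove that the current is proportional to $-\nabla\phi$. Its sources are the local surpluses of men, which form a white noise. Women remain single where $e^\phi$ falls to about $\log n$, and men where it rises to about $d/\log n$. So the matching is complete when the potential of the noise fits between these two walls.

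A Poisson equation with white noise source also governs the minimum cost matching of random points, as predicted in \cite{CLPS} and made rigorous in \cite{AST}. Elliptic equations with white noise and reflecting walls were studied, on bounded domains, in \cite{NT,YZ}. Earlier work on spatial stable matchings concerns preferences determined by distance \cite{HPPS,AP}, or the multiplicity of stable matchings under localized preferences \cite{RY}. Product approximations for matching probabilities are familiar from large market theory, e.g.\ \cite{Men}. Such a first order law is not enough here, since the current is only a relative perturbation of order about $\la^{-1/2}$. We reach the required precision by martingales and a self-improving estimate, in the style of the local laws of random matrix theory \cite{EY}. As in \cite{PS}, we use the algorithm in both directions.

\subsection{Martingale formulas for the proposal algorithm.}\label{s1}
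Rescale so that the admissible distance is $1$. The torus then has side $T=1/r$, and each sex has density $\la$. In Subsections \ref{s1} and \ref{s2} we assume
\begin{equation}\label{poly}
10\le T\le\la^{20},
\end{equation}
and, for later use, we allow the number of men to be $n(1+O(\la^{-3/2}))$. Man $i$ is at $u_i$, woman $j$ is at $v_j$, and $i\sim j$ means $|u_i-v_j|\le1$. Put $\La=\log^2\la$ and $F(S)=(1-e^{-S})/S$.

An event holds \emph{quite surely} (q.s.) if it fails with probability $O(\la^{-A})$ for every $A$. We write $a\prec b$, or $a=O_\prec(b)$, if for every $\eps>0$ q.s.\ $|a|\le\la^\eps b$ at all relevant times of the process below. Such bounds hold simultaneously for any polynomially large family. Sums that involve only the positions are estimated by Bernstein's inequality without comment. In the martingale arguments we condition on the positions.

Following \cite{Pit92,Pit24}, generate the preferences by independent variables $X_{ij},Y_{ij}$, uniform on $[0,1]$. Man $i$ prefers smaller $X_{ij}$, and woman $j$ prefers smaller $Y_{ij}$. We run the algorithm in continuous time, starting from $x_i=0$, $y_j=1$. A free man moves by increasing $x_i$. When $x_i$ reaches $X_{ij}$ for an admissible pair with $Y_{ij}<y_j$, woman $j$ \emph{accepts} him, frees her previous partner, and sets $y_j=Y_{ij}$. A man with $x_i=1$ is \emph{exhausted} and stops. Let $M_{ij}$ indicate that $i$ and $j$ are currently engaged, and define
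\[
s(z)=p\sum_{i:|u_i-z|\le1}x_i,\qquad \phi=\log s,\qquad g=\la^{-1/2}+\sup_{|z-z'|\le1}|\phi(z)-\phi(z')|.
\]

Our filtration records only the acceptances and their $Y$-values. For a pair $i\sim j$ with no acceptance so far, it excludes just the event that the pair is admissible and $(X_{ij},Y_{ij})$ lies in a region of area $A_{ij}=\int y_j\,dx_i$. Hence $j$ accepts $i$, with $Y_{ij}\in dy$, at rate $\II(y<y_j)\,dy\,dc_{ij}$, where
\[
dc_{ij}=\frac{p\,dx_i}{1-pA_{ij}}\,\II(j\text{ has never accepted }i).
\]
Set $\si_j=\sum_{i\sim j}c_{ij}$. Almost surely no two acceptances are simultaneous.

Divide the torus into equal square \emph{cells} of side $\asymp\la^{-1/4}$. In \emph{Phase I} one free man moves in each cell $c$, at such a speed that at time $t$
\[
\tfrac d\la\sum_{u_i\in c}x_i=t\cdot\mathrm{area}(c).
\]
So $s=t(1+O(\la^{-1/4}))$ everywhere. Phase I ends at $t=\frac18\log\la$. In \emph{Phase II} the men move one at a time, a man just displaced always moving next. We \emph{abort} the process if

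(a) in Phase I a cell has no free man, or a man is exhausted; or

(b) $g$ reaches $\la^{-1/20}$; or

(c) some $pA_{ij}$ reaches $\la^{-3/4}$, or some $y_j\si_j$ reaches $\La$.

\noindent The quantities in (b) and (c) have no upward jumps. All estimates below hold up to and including the moment of abortion. A process that is not aborted ends at the men-optimal stable matching.

For $y\le1$, $\II(y_j\ge y)e^{y\si_j}$ is a martingale. Given $S>0$ and an array $|f_{ij}|\le1$ determined by the positions, put
\begin{equation}\label{mart}
V_j^S=\int_0^{y_j}e^{-y(S-\si_j)}dy,\qquad
N_j^S=\sum_{i\sim j}f_{ij}\bigl(M_{ij}e^{-y_j(S-\si_j)}-V_j^Sc_{ij}\bigr).
\end{equation}
These are martingales, with initial values $F(S)$ and $0$. The first is a mixture of the martingales above. As for the second, $M_{ij}e^{-y_j(S-\si_j)}$ grows at relative rate $y_j\,d\si_j$ and is killed at the same rate. It is created at mean rate $V_j^Sdc_{ij}$, which is also the drift of $V_j^Sc_{ij}$. We stop both martingales when $\si_j$ reaches $S$. Treating $\si_j\le S/2$ and $\si_j>S/2$ separately, we get
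\begin{equation}\label{bounds}
V_j^S\le\min(1,2\La/S),\qquad |N_j^S|+S\,|\partial_SN_j^S|=O(\La^2).
\end{equation}
Whenever $S$ has to depend on the current state, we take it from the grid $\la^{-1}\mathbb N$, where a union bound applies.

Martingales of this kind that belong to different women have finite variation and no common jumps. So their product is a martingale. Let $Z_j$ be such martingales, starting at $0$, with $|Z_j|\le b$. Apply the maximal inequality to $\prod_j(1\pm\theta Z_j)$, and use $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. For each given $\theta\in(0,1/(2b)]$, q.s.\ at all times
\begin{equation}\label{conc}
\Bigl|\sum_jZ_j\Bigr|\le\theta\sum_jZ_j^2+\La/\theta .
\end{equation}
In particular a sum of $k$ such terms is $O_\prec(b\sqrt k)$.

We also use Meyer's theorem \cite{Mey,AH}: counting processes with continuous compensators and no common jumps, each run on the clock of its compensator, are initial segments of independent unit Poisson processes, on an enlarged probability space. Applied to first acceptances, it gives independent standard exponentials $\mathcal E_j$, independent of the positions, such that
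\begin{equation}\label{clock}
\text{woman $j$ is free if and only if }\si_j<\mathcal E_j .
\end{equation}

\begin{lemma}\label{lem1}
{\bf (i)} Let $S\ge1$ and $0<h\le\La$. The probability that some man $i$ reaches $x_i=h/(dF(S))$ while $s\le S$ on the unit disc around $u_i$ is at most $3ne^{-h}+O(\la^{-A})$, for every $A$.

{\bf (ii)} Q.s.\ the process is not aborted by rule {\rm(c)}, and
\[
x_i\prec\frac{1+s(u_i)}d,\qquad y_j\prec\frac1{1+s(v_j)},\qquad \sum_{i\sim j}|c_{ij}-px_i|\prec\frac{1+s(v_j)}{\la^{3/4}} .
\]
\end{lemma}

\begin{proof}
The maximal inequality for $\II(y_j\ge y)e^{y\si_j}$, with $O(\log\la)$ dyadic values of $y$, shows that q.s.\ $y_j\si_j<\La$ throughout. The acceptances of a pair have compensator at most $2pA_{ij}\le2\la^{-3/4}$. So q.s.\ each agent takes part in $O(\la^{1/4})$ acceptances. For the pairs involved, $0\le c_{ij}\le(1+2\la^{-3/4})px_i$. For all other pairs, $c_{ij}=(1+O(\la^{-3/4}))px_i$. Together with \eqref{bounds} and \eqref{conc} this gives
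\begin{equation}\label{row}
\sum_{j\sim i}V_j^Sc_{ij}=dF(S)\,x_i\bigl(1+O_\prec(\la^{-1/2})\bigr)\quad\text{as long as }\max_{j\sim i}\si_j<S .
\end{equation}

Let $f$ be the indicator of row $i$, and let $S'=(1+3\la^{-3/4})S$. Since $N_j^{S'}\le1$, the product $\prod_{j\sim i}(1-N_j^{S'})$ is a nonnegative martingale with mean $1$. At the moment described in (i), man $i$ is free and no factor has been stopped. So the product equals $\prod_j(1+V_j^{S'}c_{ij})$. Each $V_j^{S'}c_{ij}$ is $O(\La^2/\la)$, and by \eqref{row} the product is $e^{h+o(1)}$. The maximal inequality proves (i).

Taking $h=\La$ and dyadic $S$ gives the bound on $x_i$. The third bound in (ii) follows from the first paragraph. Then $y_j\si_j\le\La$ and $y_j\le1$ give the second. Thus $x_iy_j\prec1/d$ for $i\sim j$ at all times. So $A_{ij}\prec\int_0^1\min(1,(d\cdot x)^{-1})\,dx\prec1/d$, and $pA_{ij}\prec1/\la$.
\end{proof}

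From now on $Q$ is a disc of radius $5R$, where $R\ge1$, and $S$ is the current value of $s$ at its center. We put $\ga=gR$ and consider only times when $\ga\le1$. For weights $b$ write $\|b\|=1+\sum|b_k|$.

\begin{lemma}\label{lem2}
Let $b$ be weights bounded by $1$, determined by the positions, and supported in $Q$. Then
\begin{align}
(1+S)\sum_jb_j\bigl(y_j-F(S)\bigr)&\prec\ga\|b\|+\|b\|^{1/2},\label{lawy}\\
\sum_ib_i\bigl(\II(i\text{ is engaged})-dF(S)x_i\bigr)&\prec\ga\|b\|+\|b\|^{1/2}.\label{lawx}
\end{align}
\end{lemma}

\begin{proof}
Let $S^*$ be the least grid value exceeding $\si_j$ for all women within distance $2$ of $Q$. By Lemma \ref{lem1}, $S^*-\si_j$ and $S^*-S$ are $O_\prec(\ga(1+S))$. Hence
\[
e^{-y_j(S^*-\si_j)},\qquad V_j^{S^*}/y_j,\qquad F(S^*)/F(S)
\]
are all $1+O_\prec(\ga)$. Now \eqref{lawy} follows from \eqref{conc} for $Z_j=b_j(1+S^*)(V_j^{S^*}-F(S^*))$, with $\theta=\La^{-3}\|b\|^{-1/2}$. For \eqref{lawx} take $f_{ij}=b_i$. By \eqref{row}, the left side is $\sum_jN_j^{S^*}+O_\prec(\ga\|b\|)$. Moreover $\sum_j(N_j^{S^*})^2\prec\sum_j|N_j^{S^*}|\prec\|b\|$. Apply \eqref{conc} with the same $\theta$.
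\end{proof}

We run the same process with the women proposing, and mark its quantities by primes. Let $\mathcal B$ be the event that, in one of the two processes, a proposer becomes exhausted while $s$ (respectively $s'$) is at most $\log\la$ on the unit disc around that proposer. This proposer is unmatched in every stable matching. By Lemma \ref{lem1}(i),
\begin{equation}\label{B}
\PP(\mathcal B)\le6n\exp\bigl(-\min\{\La,\,dF(\log\la)\}\bigr)+O(\la^{-A}).
\end{equation}
By \eqref{lawx} with $R=1$, at time $t$ of Phase I the fraction of free men in every cell is $e^{-t}+O_\prec(\la^{-1/4})$. Therefore, \emph{off $\mathcal B$, q.s.\ both processes complete Phase I}, and at its end that fraction is $O(\la^{-1/8})$.

\subsection{Ohm's law for the matching.}\label{s2}
We now work in Phase II, where $\frac19\log\la\le s\le2d$. Put
\[
\mu=\la^{-1}+\max_ze^{-s(z)}+\la^{-1}\max_z\#\{\text{free men within distance $1$ of }z\}.
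\]
By \eqref{clock}, every unit disc contains $O_\prec(1+\la\max e^{-s})$ free women. With $Q,S,\ga$ as above, let
\[
\xi_i=x_i\,d/S-1,\qquad\zeta_j=Sy_j-1,\qquad\eta=\ga^2+\ga\la^{-1/4}+\la^{-5/8}+\mu .
\]
Then $\xi_i,\zeta_j\prec1$ near $Q$. For weights whose support has bounded diameter, Lemma \ref{lem2} yields
\begin{equation}\label{first}
\sum b_j\zeta_j\prec(\ga+\mu)\|b\|+\|b\|^{1/2},\qquad \sum b_i\xi_i\prec\ga\|b\|+\|b\|^{1/2}+\la\mu .
\end{equation}
The errors here are of first order in $g$. The next lemma removes them.

\begin{lemma}\label{lem3}
Let $f$ be a bounded array determined by the positions, vanishing unless $i\sim j$ and $u_i,v_j\in Q$. Suppose that $\sum_i|f_{ij}-f_{ij'}|=O(\la^{3/4})$ whenever $j,j'$ share a cell. Then
\[
\frac1\la\sum_{i,j}f_{ij}M_{ij}=\frac1{\pi\la^2}\sum_{i,j}f_{ij}(1+\xi_i+\zeta_j)+O_\prec\bigl(R^2\eta+R\la^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
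If $j,j'$ share a cell, the weights $b_i=\II(i\sim j)-\II(i\sim j')$ have $\|b\|=O(\la^{3/4})$ and $\sum b_i\prec\la^{3/8}$. By \eqref{first},
\[
s(v_j)-s(v_{j'})=\tfrac S{\pi\la}\sum_i b_i(1+\xi_i)\prec\eta S .
\]
For a cell $c$ that meets $Q$, let $S_c\le S^*$ be the least grid value exceeding all $\si_j$, $j\in c$. Then $S_c-\si_j\prec\eta S$ for $j\in c$. So \eqref{mart} and Lemma \ref{lem1} give
\[
N_j^{S_c}=\sum_if_{ij}(M_{ij}-px_iy_j)+O_\prec(\eta).
\]
By \eqref{conc}, $\sum_jN_j^{S^*}\prec R\la^{1/2}$. Next apply \eqref{conc} to the differences $N_j^{S_1}-N_j^{S_2}$, $j\in c$, stopped at $\si_j=S_1$, for all grid values $S_1\le S_2$. The derivative bound in \eqref{bounds} yields
\[
\sum_{j\in c}\bigl(N_j^{S_c}-N_j^{S^*}\bigr)\prec\la^{1/4}(S^*-S_c)/S_c\prec\la^{1/4}\ga .
\]
There are $O(R^2\la^{1/2})$ cells, so that
\[
\sum_{i,j} f_{ij}(M_{ij}-px_iy_j)\prec\la R^2\eta+R\la^{1/2}.
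\]

Since $px_iy_j=(1+\xi_i)(1+\zeta_j)/(\pi\la)$, it remains to show that $\sum_j\zeta_jB_j\prec\la R^2\eta$, where $B_j=\la^{-1}\sum_if_{ij}\xi_i$. By \eqref{first}, $B_j\prec\ga+\mu$, and $B_j-B_{j'}\prec\eta$ within a cell. Also the average of $\zeta_j$ over a cell is $O_\prec(\ga+\mu+\la^{-1/4})$. Replacing $B_j$ by one value in each cell completes the proof.
\end{proof}

Let $K$ be the uniform probability density on the unit disc, and $K_m$ its $m$-th convolution power. Fix a smooth radial probability density $\rho$ that is positive exactly on the open unit disc. Put $\rho_R=R^{-2}\rho(\cdot/R)$ and $\phi_R=\rho_R*\phi$. Let $\nu=\la^{-1}(\sum_i\delta_{u_i}-\sum_j\delta_{v_j})$. Let $\nu^+$ and $\nu^-$ give mass $\la^{-1}$ to each free man and each free woman, respectively.

\begin{lemma}\label{lem4}
{\bf (i)} $\|\phi-K_2*\phi\|_\infty\prec g^2+g\la^{-1/4}+\la^{-1/2}+\mu$.

{\bf (ii)} If $R\le T/10$ and $gR\le1$, there is a smooth vector field $E$ such that
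\begin{equation}\label{ohm}
-\tfrac14\Delta\phi_R=\rho_R*(\nu-\nu^++\nu^-)+\dv E,\qquad\|E\|_\infty\prec g/R+\eta .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to argue at one point $z$, taken as the center of $Q$. Indeed, $\phi$ is constant on each of polynomially many pieces of the torus, and the convolutions below have polynomially bounded Lipschitz constants. By the row and column means of an array we mean $\frac1{\pi\la}\sum_jf_{ij}$ and $\frac1{\pi\la}\sum_if_{ij}$.

(i) Use Lemma \ref{lem3} with $R=1$ and $f_{ij}=K(u_i-z)-K_2(v_j-z)$ for $i\sim j$. The left side is a sum over engaged men minus a sum over engaged women, so it is $O_\prec(\la^{-1/2}+\mu)$. Up to $O_\prec(\la^{-1/2})$, the column means vanish and the row means are $(K-K_3)(u_i-z)$. So the main term on the right is $(s-K_2*s)(z)/S+O_\prec(\la^{-1/2})$. Finally, $(s-K_2*s)(z)/S=(\phi-K_2*\phi)(z)+O(g^2)$.

(ii) Define the current
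\[
J(z)=\frac1\la\sum_{i,j}M_{ij}\,(v_j-u_i)\int_0^1\rho_R\bigl(z-u_i-t(v_j-u_i)\bigr)\,dt .
\]
Then $\dv J=\rho_R*(\nu-\nu^++\nu^-)$ identically. We must bound $E:=-J-\frac14\nabla\phi_R$. Write a component of the current as $R^2J_k(z)=\la^{-1}\sum M_{ij}f(u_i,v_j)$. For $|u-v|\le1$ the function $f(u,v)$ is bounded, Lipschitz and antisymmetric, so Lemma \ref{lem3} applies. Since $\int K(w)w_k^2\,dw=\frac14$, Taylor's formula gives
\[
\bar f(u):=\int K(v-u)f(u,v)\,dv=-\tfrac18R^2\,\partial_k\rho_R(z-u)+O(R^{-2}).
\]
By antisymmetry, $\int\bar f=0$. Up to $O_\prec(\la^{-1/2})$, the row means $a_i$ equal $\bar f(u_i)$ and the column means equal $-\bar f(v_j)$. All these means are $O_\prec(1/R)$.

The constant term in Lemma \ref{lem3} is $\la^{-1}\sum a_i$. Given the women's positions, it is within $O_\prec(\la^{-1/2})$ of $-\la^{-1}\sum_j\bar f(v_j)$, which is itself $O_\prec(\la^{-1/2})$.

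For the $\xi$-term, cover $Q$ by unit squares $q$, and let $s_q$ be the value of $s$ at the center of $q$. Apply \eqref{first} at radius $1$, with reference value $s_q$ and weights $Ra_i$. As $s_q/S-1=\phi-\log S+O(g+\ga^2)$ on $q$, we get
\begin{align*}
\frac1\la\sum_{u_i\in q}a_i\xi_i&=\Bigl(\frac{s_q}S-1\Bigr)\frac1\la\sum_{u_i\in q}a_i+O_\prec\Bigl(\frac{g+\mu}R\Bigr)\\
&=\int_q\bar f\cdot(\phi-\log S)+O_\prec(g/R+\eta).
\end{align*}
The $\zeta$-term contributes the same amount, because both $\bar f$ and $\phi-\log S$ change sign. Summing over $q$,
\[
J_k(z)=2R^{-2}\!\int\bar f\cdot(\phi-\log S)+O_\prec(g/R+\eta)=-\tfrac14\partial_k\phi_R(z)+O_\prec(g/R+\eta).\qedhere
\]
\end{proof}

These equations force $g$ and $\mu$ to be small.

\begin{proposition}\label{prop}
Off $\mathcal B$, q.s.\ neither process is aborted. For every fixed $\eps\in(0,0.01]$, both final states satisfy
\[
g^2+\mu\prec\la^{-1+\eps}+\la^{-\eps/2}T^{-2}.
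\]
\end{proposition}

\begin{proof}
{\bf (1)} \emph{Throughout Phase II, $\mu\prec\la^{-1/8}$.} A free man either is moving, or has been waiting since Phase I, or is exhausted. An exhausted man is unmatched in every stable matching. So he is free at the end of Phase I of the women's process. By \eqref{clock} for that process, a unit disc contains $O_\prec(\la^{7/8})$ such men.

{\bf (2)} \emph{Throughout Phase II, $g\prec\sqrt\mu$.} Take $R=\lceil\la^\delta\rceil$ with a small fixed $\delta>0$, and put $m=R^4$, $\Phi=K_{2m}*\phi$. Unmarked norms are sup norms. We have $\|\phi-\Phi\|\le m\|\phi-K_2*\phi\|$. The function $K*\phi$ is $O(g)$-Lipschitz, and the standard bound $\|\nabla K_{2m-1}\|_{1}=O(m^{-1/2})$ gives $\|\nabla^2\Phi\|=O(g/R^2)$.

If $T<10R$, then $\|\nabla\Phi\|=O(g/R)$, because $\nabla\Phi$ has mean zero. Otherwise let $P_t=e^{t\Delta}$. Comparing $\nabla\Phi$ with its average against $P_1\rho_R$, we get
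\[
\|\nabla\Phi\|\le O(g/R)+\|\nabla P_1\phi_R\|\le O(g/R)+\|\nabla P_{1/\mu}\phi_R\|+\int_1^{1/\mu}\!\|\nabla P_t\Delta\phi_R\|\,dt .
\]
Since $\phi=O(\log\la)$, the middle term is $O_\prec(\sqrt\mu)$. The operators $\nabla P_t$ and $\nabla P_t\dv$ have norms $O(t^{-1/2})$ and $O(t^{-1})$. Bernstein's inequality gives $\|\nabla P_t\nu\|\prec\la^{-1/2}/t$, and $\rho_R*\nu^\pm\prec\mu$. So by \eqref{ohm} the integrand is $O_\prec\bigl((\la^{-1/2}+\|E\|)/t+\mu/\sqrt t\bigr)$. In both cases Lemma \ref{lem4} now yields
\[
g\prec\sqrt\mu+g/R+R^4\bigl(g^2+g\la^{-1/4}+\la^{-1/2}+\mu\bigr).
\]
As $g\le\la^{-1/20}$, the terms containing $g$ can be absorbed on the left. Thus $g\prec R^4\sqrt\mu$, and $\delta$ is arbitrary. By step (1), $g\prec\la^{-1/16}$. So q.s.\ rule (b) is never invoked, and both processes run to the end.

{\bf (3)} In the final states put $\bar\mu=\la^{-1}+\max e^{-s}+\max e^{-s'}=O(\la^{-1/8})$. The two states have the same free agents. So \eqref{clock} and step (2) give $g^2+\mu\prec\bar\mu$ for both. Suppose that
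\[
\bar\mu>\la^{-1+\eps}+100\la^{-\eps/2}T^{-2}.
\]
By symmetry we may assume that $\max e^{-s}\ge\bar\mu/3$. Take $R=\la^{1/50}$, and let $\ell$ be the largest power of $2$ below $\la^{-\eps/4}\bar\mu^{-1/2}$. Then $R\ll\ell\le T/10$ and $g\ell\prec\la^{-\eps/4}$. Also, by \eqref{ohm}, $\|E\|\prec\la^{-1/50}\sqrt{\bar\mu}$.

Let $z_0$ minimize $\rho_\ell*\phi_R$. Within distance $3\ell$ of $z_0$ we have $s=\min s+o(1)<\log\la$. Since $\mathcal B$ fails, there is no free man within distance $2\ell$ of $z_0$. On the other hand, every woman there with $\mathcal E_j>\min s+1$ is free. As $\la\ell^2\bar\mu\ge\la^{1/2}$, Chernoff's bound, used for all discs and levels at once, gives $\rho_\ell*\rho_R*\nu^-(z_0)\ge c\bar\mu$ with a constant $c>0$. Convolve \eqref{ohm} with $\rho_\ell$. At $z_0$ the left side is at most $0$, whence
\[
\bar\mu\prec(\la^{-1/2}+\|E\|)/\ell .
\]
That is, $\la^{-\eps/4}\sqrt{\bar\mu}\prec\la^{-1/2}+\la^{-1/50}\sqrt{\bar\mu}$. This contradicts $\bar\mu>\la^{-1+\eps}$.
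\end{proof}

From here on all quantities refer to the final states, and $R=\la^{1/10}$. Off $\mathcal B$, the following hold q.s.
\begin{gather}
g\prec\la^{-1/2}+T^{-1};\qquad\text{if }T\le\la^{0.49},\text{ then }\osc\phi=o(1);\label{c1}\\
\text{if }T>\la^{0.49},\text{ then }\|\phi-\phi_R\|_\infty=o(1)\text{ and }\|E\|_\infty\le\la^{-0.55};\label{c2}\\
s\,s'\le(1+o(1))d,\qquad\tfrac19\log\la\le s\le10\,d/\log\la .\label{c3}
\end{gather}
For \eqref{c3}, note that every woman does at least as well when the women propose. So $s'(z)\le p\sum_{|v_j-z|\le1}y_j$, which is $(1+o(1))d/s(z)$ by \eqref{lawy}.

\subsection{Critical values of $r$ and $p$.}
\begin{theorem}\label{thm1}
Suppose that $H:=\log(d/\log^2n)$ is bounded away from $0$, and that $\alpha_n:=Hr^2\sqrt{n/32}\to\alpha\in[-\infty,\infty]$. Then the probability that a complete stable matching exists tends to $\PP(\osc\mathcal G<\alpha)$.
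\end{theorem}

The distribution function of $\osc\mathcal G$ vanishes at $0$. On $(0,\infty)$ it is positive and log-concave \cite{Bor}. So it is continuous, and the theorem is equivalent to \eqref{main}.

We need a routine fact about empirical potentials. Let $\Gamma$ be the Green function of $-\Delta$ on the unit torus, or of $1-\Delta$ on the plane. Its singularity is logarithmic, so $\|\Gamma(\cdot+e)-\Gamma\|_2=O(|e|^{3/4})$. Consider men and women of density $N\to\infty$, with charges $\pm(2N)^{-1/2}$, smoothed at a scale that is at least $N^{-1/2}$ and tends to $0$. Each agent contributes $O(|e|)$ to an $e$-increment of the potential. By Bernstein's inequality the increment is $O(|e|^{3/4})$ in every $L^k$. By Kolmogorov's criterion,
\begin{equation}\label{holder}
\text{the local $C^{1/2}$ norm of the potential has all moments bounded.}
\end{equation}
On the unit torus, the central limit theorem then shows that the potential converges in distribution to $\mathcal G$ in the uniform topology.

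\subsubsection{Proof of Theorem \ref{thm1} for $\alpha\ne0$.}
Since $\alpha_n=H\sqrt{\la/32}\,/T$ and $n=\la T^2$, we have $T\prec\la^{1/2}$. So \eqref{poly} holds, and $g\prec1/T$ by \eqref{c1}. Fix a small $\eps>0$.

\emph{Suppose that $U_n=0$.} Then $\mathcal B$ fails. Whp every disc of radius $Tn^{-\eps/8}$ contains a woman with $\mathcal E_j>(1-\eps/2)\log n$, since the expected number of such women is of order $n^{\eps/4}$. On such a disc $\phi$ varies by $o(1)$. So \eqref{clock} forces $s\ge(1-\eps)\log n$ everywhere. The same holds for $s'$, and by \eqref{c3}
\begin{equation}\label{comp}
\osc\phi\le H+3\eps .
\end{equation}
This is impossible for $H<0$ and small $\eps$, which settles the case $\alpha<0$. Let $H>0$ from now on. Then $\PP(\mathcal B)\to0$ by \eqref{B}.

\emph{Suppose that $U_n>0$.} Then both sides have unmatched agents. Whp $\max\mathcal E_j\le(1+\eps)\log n$. Use this for the women, and use Lemma \ref{lem1}(i) with $S=d/((1+\eps)\log n)$ and $h=dF(S)$ for the men. We find that whp, for every unmatched man $i$ and unmatched woman $j$,
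\begin{equation}\label{incomp}
\phi(u_i)-\phi(v_j)\ge H-3\eps .
\end{equation}
If $T\le\la^{0.49}$, then $\alpha=\infty$, and \eqref{incomp} contradicts \eqref{c1}. So whp $U_n=0$.

Let $T>\la^{0.49}$. Define functions $G,\Psi$ with mean zero by
\[
-\tfrac14\Delta G=\rho_R*\nu,\qquad-\tfrac14\Delta\Psi=\rho_R*(\nu^--\nu^+).
\]
The operator $\Delta^{-1}\dv$ has sup norm $O(T)$. So \eqref{ohm} and \eqref{c2} give, uniformly,
\[
\phi=G+\Psi+\mathrm{const}+o(1).
\]
If $U_n=0$, then $\Psi=0$, and $\osc G\le H+4\eps$ by \eqref{comp}. If $U_n>0$, the maximum principle shows that $\Psi$ attains its maximum at a point $z_-$ within distance $R$ of an unmatched woman. It attains its minimum at a point $z_+$ within distance $R$ of an unmatched man. Hence, by \eqref{incomp},
\[
\osc G\ge G(z_+)-G(z_-)\ge\phi(z_+)-\phi(z_-)-o(1)\ge H-4\eps .
\]
On the unit torus, $G(T\cdot)$ is the potential of smoothed charges $\pm4/\la$. Since $4\sqrt{2n}/\la=H/\alpha_n$, the variable $(\alpha_n/H)\osc G$ converges in distribution to $\osc\mathcal G$. Let $\eps\to0$.\qed

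\subsubsection{Proof of Theorem \ref{thm1} for $\alpha=0$.}
First assume \eqref{poly}, and put $L=|H|\sqrt{\la/32}=o(T)$. If $U_n=0$, then $\mathcal B$ fails and $\nu^\pm=0$. By \eqref{c3}, $\osc\phi=O(|H|)$. Integrate \eqref{ohm} against $\rho(\cdot/(AL))$, with $A$ fixed. By \eqref{c2}, the resulting integral of $\rho_R*\nu$ is at most $C|H|+o(1)$ in absolute value, where $C$ does not depend on $A$. But this integral is asymptotically normal, with standard deviation $A|H|\,\|\rho\|_2/4$. So $\limsup\PP(U_n=0)=O(1/A)$ for every $A$.

Now let $T>\la^{20}$. The market with parameter $p$ is obtained from the one with $p=1$ by cutting every man's list at $X=p$. Its proposal algorithm is an initial part of the algorithm for $p=1$, so it leaves at least as many women unmatched. For $p=1$, Theorem \ref{thm2} below, whose proof does not use Theorem \ref{thm1}, shows that $U_n\to\infty$ in probability.\qed

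\subsection{Likely number of unmatched agents.}
Below the threshold the potential meets both walls. Let $W$ now be white noise on $\mathbb R^2$. We look for a continuous $\psi:\mathbb R^2\to[0,1]$ and locally finite measures $m^\pm\ge0$ such that
\begin{equation}\label{obst}
-\Delta\psi=W-m^++m^-,\qquad m^+(\psi<1)=m^-(\psi>0)=0 .
\end{equation}

\begin{theorem}\label{thm2}
{\bf (i)} Almost surely \eqref{obst} has exactly one solution. It is stationary and ergodic, and $\vartheta:=\EE\,m^+([0,1]^2)\in(0,\infty)$.

{\bf (ii)} Suppose that $H_*:=\log(d/\log^2\la)\to\infty$ and $H_*r^2\sqrt n\to0$. Then
\[
\la H_*\,U_n/n\to8\vartheta\qquad\text{in }L^1 .
\]
\end{theorem}
For $p=1$ the conditions in (ii) say exactly that $1\ll d\ll\sqrt n/\log n$.

\begin{proof}
{\bf (1)} \emph{Uniqueness.} If $m^+=0$ in some solution, then $\rho*W\le\|\Delta\rho\|_1$ everywhere, which almost surely fails. Likewise $m^-\ne0$. So every solution takes both values $0$ and $1$. Let $\psi,\tilde\psi$ be two solutions. On the set $\{\psi>\tilde\psi\}$ we have $\psi>0$ and $\tilde\psi<1$, so $\Delta(\psi-\tilde\psi)=m^++\tilde m^-\ge0$ there. Hence $(\psi-\tilde\psi)_+$ is subharmonic and bounded on the plane, and therefore constant. It vanishes where $\psi=0$. By symmetry $\psi=\tilde\psi$, and $\psi$ determines $m^\pm$.

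{\bf (2)} \emph{Rescaling.} In steps (2)--(4) assume \eqref{poly} and the hypotheses of (ii). By \eqref{B}, $\mathcal B$ fails q.s. We work on a translation invariant event of probability $1-O(\la^{-A})$ on which all the estimates hold. Its complement is negligible for (ii).

Put $L=H_*\sqrt{\la/32}=o(T)$, and define periodic functions on the plane:
\[
\psi_n=\frac{\phi_R(L\,\cdot)-\log\log\la}{H_*},\qquad
(W_n,m_n^\pm)=\frac{4L^2}{H_*}\,(\rho_R*\nu,\ \rho_R*\nu^\pm)(L\,\cdot).
\]
In these units each sex has density $N=\la L^2$, and each agent has mass $4/(\la H_*)=(2N)^{-1/2}$. So $W_n$ converges in distribution to $W$. By \eqref{ohm} and \eqref{c2},
\[
-\Delta\psi_n=W_n-m_n^++m_n^-+\dv E_n,\qquad\|E_n\|_\infty\to0 .
\]
Q.s.\ $\max\mathcal E_j\le H_*\log\la$. Apply also Lemma \ref{lem1}(i), with $S=d/(H_*\log\la)$ and $h=dF(S)$, and recall \eqref{c3}. With $\eps_n=O(H_*^{-1}\log H_*)$ we obtain $-\eps_n\le\psi_n\le1+\eps_n$, and
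\begin{equation}\label{walls}
\psi_n\le\eps_n\ \text{ where }m_n^->0,\qquad\psi_n\ge1-\eps_n\ \text{ where }m_n^+>0 .
\end{equation}

{\bf (3)} \emph{Compactness.} Write $\psi_n=G_n+w$, where
\[
G_n=(1-\Delta)^{-1}(\psi_n+W_n+\dv E_n),\qquad(1-\Delta)w=m_n^--m_n^+ .
\]
Let $\Theta(z)=(4+|z|^2)^{1/2}$, so that $\Delta\Theta\le\Theta/2$. Write $\delta_ef=f(\cdot+e)-f$. Let $D_n$ be the least number such that
\[
|G_n|\le D_n\Theta,\qquad|\delta_eG_n|\le D_n|e|^{1/2}\,\Theta\quad\text{for all }|e|\le1 .
\]
The contributions of $\psi_n$ and $E_n$ to $G_n$ are bounded in $C^{1/2}$. So, by \eqref{holder} and a sum over unit squares, all moments of $D_n$ are bounded in $n$.

Suppose that $\delta_ew/\Theta$ has a positive supremum. It is attained at some $z$, since $w$ is bounded. At that point $\Delta\delta_ew\le\frac12\delta_ew$, so $(1-\Delta)\delta_ew>0$. Hence $m_n^-(z+e)>0$ or $m_n^+(z)>0$. In either case $\delta_e\psi_n(z)\le2\eps_n$ by \eqref{walls}. So the supremum is at most $\eps_n+D_n|e|^{1/2}$. A negative infimum is handled in the same way, and we conclude that
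\begin{equation}\label{equi}
|\delta_e\psi_n|\le\bigl(\eps_n+2D_n|e|^{1/2}\bigr)\Theta\qquad(|e|\le1).
\end{equation}
In a fixed disc, \eqref{walls} and \eqref{equi} keep the supports of $m_n^+$ and $m_n^-$ at distance at least $c(1+D_n)^{-2}$. Integrate $(1-\Delta)w$ against bump functions of height $1$ and of half that diameter. Each integral is $O(1+D_n)$, and each bump meets at most one of the supports. So $m_n^\pm$ give the disc mass $O((1+D_n)^5)$. These masses are uniformly integrable.

{\bf (4)} \emph{The limit.} By step (3), $(W_n,\psi_n,m_n^+,m_n^-)$ is tight, with locally uniform convergence for $\psi_n$ and vague convergence for $m_n^\pm$. By \eqref{walls}, every subsequential limit solves \eqref{obst}. This proves existence and $\vartheta<\infty$, while $\vartheta>0$ follows from step (1). By uniqueness the solution is a function of $W$ that commutes with translations. So it is stationary and ergodic, and
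\begin{equation}\label{conv}
(W_n,\psi_n,m_n^+,m_n^-)\to(W,\psi,m^+,m^-)\quad\text{in distribution}.
\end{equation}
The mean of $m_n^+$ over the torus is $4L^2U_n/(H_*n)=\la H_*U_n/(8n)$. It is also the average of $m_n^+(q)/k^2$ over all translates $q$ of $[0,k]^2$. By stationarity and uniform integrability,
\[
\limsup_n\EE\bigl|\la H_*U_n/(8n)-\vartheta\bigr|\le\EE\bigl|k^{-2}m^+([0,k]^2)-\vartheta\bigr|.
\]
The right side tends to $0$ as $k\to\infty$, by the ergodic theorem.

{\bf (5)} \emph{Large tori.} Let $T>\la^{20}$. Cut the torus into equal squares of side $T_1\in[\la^{10},2\la^{10}]$. In each square, delete or add uniformly random agents to leave $\lfloor\la T_1^2\rfloor$ of each sex. Glue the square into a torus, and sample the data of the new pairs. Each small torus is a copy of our model that satisfies \eqref{poly}, with asymptotically the same $\la$ and $H_*$. Call the union of these markets $\mathcal M_1$, and the original market $\mathcal M$.

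The two markets coincide after we remove the agents just deleted or added, and those within distance $1$ of a cut. The expected number removed is $O(n\la^{-10})$. Each removal changes the status of at most one other agent. So the numbers of unmatched men differ by $o(n/(\la H_*))$ in $L^1$, and step (4) applies to each small torus.
\end{proof}

\subsection{Limiting distribution of the ranks.}
Ranks are counted among admissible partners. For a couple in a stable matching, let $\mathcal Q$ be the rank of the wife on her husband's list, and $\mathcal R$ the rank of the husband on hers.

\begin{theorem}\label{thm3}
Assume the conditions of Theorem \ref{thm2}{\rm(ii)}, and that $\log d/\log\log\la\to\infty$, which is automatic for $p=1$. Then the empirical distribution of
\[
\Bigl(\frac{\log\mathcal Q}{\log d},\ \frac{\log\mathcal R}{\log d}\Bigr)
\]
over the couples converges in probability to the law of $(\psi(0),1-\psi(0))$, uniformly over all stable matchings. The law of $\psi(0)$ has support $[0,1]$. In particular, whp both sides have average rank $d^{1-o(1)}$ in every stable matching.
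\end{theorem}

\begin{proof}
Use $\mathcal M_1$ from step (5) above, with $\mathcal M_1=\mathcal M$ if $T\le\la^{20}$. Let $\beta=\log s/\log d$, computed in $\mathcal M_1$. Since $H_*\sim\log d$, we have $\beta(L\,\cdot)=\psi_n+o(1)$. By \eqref{conv} and the averaging in step (4), the empirical distribution of $\beta$ over the agents tends to the law of $\psi(0)$. Fix $\eps>0$. Below, ``most'' means all but a fraction that tends to $0$ in probability. For a stable matching of $\mathcal M$, let $x_i$ and $y_j$ be the $X$- and $Y$-values of the partners of $i$ and $j$, with value $1$ for an unmatched agent.

\emph{Lower bounds.} In each torus of $\mathcal M_1$ choose uniformly a fraction $\la^{-3/2}$ of the men, rounded to an integer. Let $Z$ be the set of chosen men. The proof of \eqref{conv} applies also to $\mathcal M_1-Z$, and the two versions of $W_n$ have the same limit. By uniqueness, the two versions of $\beta$ are uniformly close on most squares of side $L$. Each such square q.s.\ contains about $\la^{-1/2}L^2$ men of $Z$. So the two versions are close at most men of $Z$.

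For $i\in Z$, let $\tau_i$ be the least $X_{ij}$ over the admissible women who would accept $i$ in the men-optimal matching of $\mathcal M_1-Z$. Put $\tau_i=1$ if there is no such woman. Given that matching and $u_i$, the probability of $\tau_i<a$ is at most $ap$ times the sum of the $y$-values near $u_i$. By \eqref{lawy} this is $a\,d^{1-\beta(u_i)+o(1)}$ for most $i\in Z$. Hence $\tau_i\ge d^{\beta(u_i)-1-\eps}$ for most $i\in Z$.

Now cut the list of each $i\in Z$ just before $\tau_i$. In $\mathcal M_1$ all of $Z$ is then unmatched. Since $|Z|\gg n\la^{-10}$, most of $Z$ is unmatched in $\mathcal M$ with the same cuts. The algorithm with cut lists is an initial part of the full algorithm. So each of these men has $x_i\ge\tau_i$ in the men-optimal matching of $\mathcal M$, and hence in every stable matching. The sample $Z$ was chosen independently of $\mathcal M$ and $\mathcal M_1$. This proves the first of the inequalities
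\begin{equation}\label{lower}
x_i\ge d^{\beta(u_i)-1-\eps},\qquad y_j\ge d^{-\beta(v_j)-\eps}
\end{equation}
for most men, in all stable matchings at once. Exchanging the sexes replaces $(W,\psi)$ by $(-W,1-\psi)$, and proves the second for most women.

\emph{Upper bounds.} Consider a square of side about $1/2$, so that all its pairs are within range. It has the following property with probability $1-o(1)$. For any sets of $\eps\la$ men and $\eps\la$ women in it, and any $a,b\le1$ with $ab\ge d^{-1+\eps}$, some admissible pair between the sets has $X_{ij}<a$ and $Y_{ij}<b$. Indeed, there are $e^{O(\la)}$ choices of the sets and of dyadic $a,b$, and each fails with probability at most $\exp(-c\eps^2\la d^\eps)$.

In most squares this property holds, $\beta$ varies by $o(1)$, and most women satisfy \eqref{lower}. In such a square fewer than $\eps\la$ men have $x_i\ge d^{\beta(u_i)-1+3\eps}$, since otherwise there would be a blocking pair. The same argument applies to the women. As $\eps$ is arbitrary, in every stable matching most agents satisfy $x_i=d^{\beta(u_i)-1+o(1)}$ and $y_j=d^{-\beta(v_j)+o(1)}$.

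By Chernoff's bound, for most men the rank of every admissible woman is within a factor $d^\eps$ of $1+d\cdot X_{ij}$, and similarly for the women. Partners are within distance $1$ of each other, and $U_n=o(n)$ in probability. The convergence follows.

Finally, $\psi$ is continuous and takes both values $0$ and $1$. So the preimage of every open subinterval of $[0,1]$ has positive area. By stationarity, $\psi(0)$ lies in that interval with positive probability. Thus on each side a positive fraction of the agents have rank at least $d^{1-\eps}$, while the average list length is about $d$.
\end{proof}

{\bf Notes.} (1) The market is exactly balanced. Yet by \eqref{conv} it breaks into regions of diameter about $L$, in units of $r$, that favor one side or the other by a power of $d$. This is a local form of the effect found in \cite{AKL}. It persists for list lengths at which, by \cite{KMQ}, the effect is absent under independent tests.

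(2) We have no closed form for $\vartheta$, and Theorem \ref{thm1} does not cover the window $d\sim\log^2n$.

(3) In dimension $D$ the potential of the noise grows like $\la^{-1/2}T^{(4-D)/2}$ for $D\le3$, and has bounded variance for $D\ge5$. For $p=1$ we therefore conjecture that the critical radius has order $n^{-1/4}(\log n)^{-1/2}$ for all $D\le3$, and that the threshold $d=\log^2n$ returns for $D\ge5$. The error bound in \eqref{ohm} is not strong enough for $D\ge3$.

\end{document}
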